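\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\hU}{\hat{U}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}

\begin{document}
\title{Securing the Reconstruction in Shannon's Secrecy System\\ With Informed Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav characterized the tradeoff among source equivocation, distortion, key rate, bandwidth and transmission cost when a wiretapper's channel and side information are degraded versions of those of the legitimate receiver. He left open the problem of securing the receiver's reconstruction, in addition to the source or instead of it. We add the equivocation of the reconstruction as a sixth figure of merit, and give a single--letter achievable region whose projection is Merhav's region. Suppose that the main channel has no noise that is hidden from both the encoder and the wiretapper. Then, for arbitrary degraded side information and every key rate up to saturation, our region gives the largest equivocation of the reconstruction that is compatible with optimum secrecy of the source. If, moreover, the receiver's advantage in side information is known to the encoder, it is the entire six--dimensional region. Finally, we show that if either of these two conditions is dropped, then the six--dimensional region has no single--letter or finite--letter characterization with bounded auxiliary alphabets.\\

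\noindent
{\bf Index Terms:} wiretap channel, Shannon's cipher system, Wyner--Ziv coding, reconstruction privacy, single--letter characterization.
\end{abstract}

\section{Introduction}

Wyner \cite{Wyner75} found the best tradeoff between rate and equivocation over a degraded wiretap channel. Yamamoto \cite{Yamamoto97} added a secret key and a fidelity criterion. Merhav \cite{Merhav08} further supplied both receivers with side information, the wiretapper's being degraded, and gave a single--letter characterization of the tradeoff among five figures of merit. Later work has relaxed the degradedness assumptions. Villard, Piantanida and Shamai \cite{VPS14} derived bounds for general keyless systems, and solved the cases where the legitimate receiver has less noisy side information or the wiretapper has a less noisy channel. Ghourchian {\it et al.} \cite{GSOS21} treated a noiseless link with a key and general side information.

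These works measure the secrecy of the source. In a lossy system, however, the legitimate receiver acts on its reconstruction, and this may be the sequence that needs protection. Its equivocation was studied in \cite{Merhav06} in a setting without side information. In the discussion of his main theorem, Merhav \cite{Merhav08} asked for the corresponding result with informed receivers, and noted that the problem was open. The closest subsequent work that we know of is that of Kittichokechai, Oechtering and Skoglund \cite{KOS14}. For a noiseless link without a key, they obtained inner and outer bounds, and they determined the region when each reconstruction symbol may use only the description and the current side information symbol. Qu {\it et al.} \cite{Qu25} showed, in a problem without a wiretapper, that separate source and channel coding can be suboptimal when the reconstruction is required to be random.

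In this paper, we extend the main theorem of \cite{Merhav08} so as to include the equivocation of the reconstruction, with no restriction on the structure of the decoder. The answer turns out to depend on {\it hidden noise}, that is, noise which the decoder sees, but the encoder and the wiretapper do not. Such noise may come from the main channel or from the side information. Our first result is a single--letter region, which is always achievable, and which is the whole achievable region in the absence of both kinds of hidden noise. For codes that attain Merhav's optimum at key rates up to saturation, the region remains exact with arbitrary degraded side information. Our second result is that either kind of hidden noise rules out a finite--letter characterization of the whole region. Thus the general problem posed in \cite{Merhav08} has no solution of the usual form.

The meaning of a single--letter characterization is discussed in \cite{Korner87}, \cite{Li21}, and impossibility results for channels with memory appear in \cite{BSP20}. Our systems are memoryless, and our argument rests on Wilkie's o--minimality theorem \cite{Wilkie96}. O--minimality was recently used in \cite{Khan26} to prove regularity of a capacity function.

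The paper is organized as follows. Section 2 contains the model, the two theorems and a discussion. Section 3 presents two families of systems with hidden noise, and reduces Theorem 2 to a proposition about them. Sections 4 and 5 prove the converse part and the direct part of Theorem 1, and Section 6 completes the proof of Theorem 2.

\section{Problem Formulation and Main Results}

We follow the notation of \cite{Merhav08}. Random variables (RV's) are denoted by capital letters and their alphabets, which are finite, by calligraphic letters. We write $U^N=(U_1,\ldots,U_N)$, $U_{\calA}$ for the components with indices in $\calA$, and $U^{\setminus i}$ for all components but the $i$--th. Markov chains are written $A\ominus B\ominus C$. Logarithms are to the base 2, $h(\cdot)$ is the binary entropy function, $\KL(\cdot\|\cdot)$ is the divergence, and $[a]_+=\max\{a,0\}$.

The triples $(U_i,V_i,W_i)$ are i.i.d.\ with law $P_UP_{V|U}P_{W|V}$, and the key $K$ is independent of them. The encoder draws $X^n$ according to a conditional distribution given $(U^N,K)$.\footnote{In \cite{Merhav08} the encoder is introduced as a mapping, but the direct part uses a randomized encoder. We allow randomization from the outset.} The memoryless channel $P_{Y|X}P_{Z|Y}$ produces $Y^n$ and $Z^n$. The decoder outputs a function $\hU^N$ of $(Y^n,V^N,K)$, and the wiretapper observes $(W^N,Z^n)$. Private randomness at the decoder can be modeled by appending an independent component to $V$. A distortion measure $d$ and a cost function $\phi$, both finite and non--negative, are given.

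A codec with parameters $(\lambda,D,\Delta,\hD,R,Q)$ is an encoder--decoder pair such that:
\begin{itemize}
\item[1.] $n/N\le\lambda$, $H(K)\le NR$, and $\sum_{j=1}^n\bE\phi(X_j)\le nQ$.
\item[2.] $\sum_{i=1}^N\bE d(U_i,\hU_i)\le ND$.
\item[3.] $H(U^N|W^N,Z^n)\ge N\Delta$.
\item[4.] $H(\hU^N|W^N,Z^n)\ge N\hD$.
\end{itemize}
A sextuple with $\lambda>0$ and $R\ge 0$ is {\it achievable} if, for every $\epsilon>0$, there is a codec with parameters $(\lambda+\epsilon,D+\epsilon,\Delta-\epsilon,\hD-\epsilon,R+\epsilon,Q+\epsilon)$. Let $\calR$ be the set of achievable sextuples.

Only requirement 4 is new. Let $R_{U|V}(D)$ be the Wyner--Ziv function \cite{WZ76}, and let
\begin{equation}
\label{gamma}
\Gamma=\max\{I(X;Y|Z):~\lambda I(X;Y)\ge R_{U|V}(D),~\bE\phi(X)\le Q\}.
\end{equation}
The {\it saturation key rate} is $R^*=R_{U|V}(D)-\lambda\Gamma$. The main theorem of \cite{Merhav08} states that, without requirement 4, and provided that the set in (\ref{gamma}) is non--empty, the largest achievable $\Delta$ is
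$$\Delta^*=H(U|W)-[R^*-R]_+.$$

We call $(B,\hU,X)$ {\it admissible} if the joint law is $P_{UVW}P_{B|U}P_{\hU|BV}P_XP_{YZ|X}$, and we use the same word for the pair $(B,\hU)$. Define
\begin{align*}
\Delta_1&=H(\hU|W),\\
\Delta_2&=H(V|W)+R+\lambda H(Y|Z),\\
\Delta_3&=H(\hU|B,W)+I(B;V|W)+R+\lambda I(X;Y|Z).
\end{align*}
Let $\calR^*$ be the set of sextuples for which some admissible triple satisfies
\begin{align}
&I(U;B|V)\le\lambda I(X;Y),\qquad \bE d(U,\hU)\le D,\qquad \bE\phi(X)\le Q,\label{c1}\\
&\Delta\le H(U|W)-[I(U;B|V)-\lambda I(X;Y|Z)-R]_+,\label{c2}\\
&\hD\le\min\{\Delta_1,\Delta_2,\Delta_3\}.\label{c3}
\end{align}
It suffices to let $B$ take $|\calU|+|\hat{\calU}||\calW|+2$ values. This follows from Carath\'eodory's theorem, applied so as to preserve $P_U$, $P_{\hU W}$, $\bE d$, $H(U|B,V)$ and $H(\hU|B,W)-H(V|B,W)$. In particular, $\calR^*$ is closed.

The absence of hidden noise is expressed by two conditions:
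\begin{itemize}
\item[(C)] $H(Y|X,Z)=0$.
\item[(S)] $I(U;V|J,W)=0$ for some $J$ that is both a function of $U$ and a function of $V$.
\end{itemize}
Condition (C) holds when the main channel is deterministic, whatever $P_{Z|Y}$ may be, and also when $Z=Y$. Condition (S) holds when $V$ is a function of $U$, whatever $P_{W|V}$ may be, and also when $W=V$. It is unaffected by private randomness at the decoder.

\begin{theorem}
For every system, $\calR^*\subseteq\calR$. Conversely, an achievable sextuple belongs to $\calR^*$ in each of the following cases:
\begin{itemize}
\item[(a)] Conditions (C) and (S) hold. Thus $\calR=\calR^*$ for such systems.
\item[(b)] Condition (C) holds, $R\le R^*$, and $\Delta=\Delta^*$.
\item[(c)] $R\ge\log|\hat{\calU}|$.
\end{itemize}
In all cases, an achievable sextuple satisfies (\ref{c1}), (\ref{c2}) and $\hD\le\min\{\Delta_1,\Delta_2\}$ for some admissible triple.
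\end{theorem}

Once the alphabets are fixed, a system together with a sextuple is a point of a Euclidean space. We say that a class of systems has a {\it finite--letter characterization} if achievability, within this class, is equivalent to a first--order formula over the reals built from real constants, $+$, $\cdot$, $\exp$ and $<$. This covers every expression in information measures of finitely many copies of the source and the channel, with auxiliary RV's on bounded alphabets. Unions, intersections, maxima, minima, closures and convex hulls may be nested in any way.

\begin{theorem}
Neither of the following classes has a finite--letter characterization, even for $R=0$ and $\Delta=0$:
\begin{itemize}
\item[(i)] Systems with a binary source, $|\hat{\calU}|=3$, a binary erasure main channel, and constant $V$, $W$ and $Z$. These satisfy (S).
\item[(ii)] Systems with a clean binary channel $X=Y=Z$, and with $|\calU|=8$, $|\calV|=16$, $|\calW|=2$ and $|\hat{\calU}|=7$. These satisfy (C).
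\end{itemize}
\end{theorem}

\noindent
{\bf Discussion:}
Setting $\hD=0$ in Theorem 1 recovers the theorem of \cite{Merhav08} for every system. The three terms in (\ref{c3}) have simple meanings. The first is the wiretapper's uncertainty when he ignores the channel. The second is the total entropy that the decoder has and the wiretapper lacks. In the third, $H(\hU|B,W)$ is the uncertainty that would remain if the wiretapper knew the source codeword. The rest of that term is his uncertainty about the codeword, which is due to the side information, the key and the channel.

Case (b) answers the question of securing the reconstruction in addition to the source. In this case, (\ref{c1}) and (\ref{c2}) force $I(U;B|V)=R_{U|V}(D)$ and $I(X;Y|Z)=\Gamma$. Hence, under (C) and for $R\le R^*$, the largest $\hD$ that is achievable together with $\Delta^*$ is
$$\max\ \min\left\{H(\hU|W),\ R+\lambda\Gamma+H(V|W),\ R+\lambda\Gamma+H(\hU|B,W)+I(B;V|W)\right\},$$
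where the maximum is over the admissible pairs that achieve $R_{U|V}(D)$. Nothing is assumed here about the side information beyond degradedness. By Theorem 2(ii), this cannot be extended to a formula for the whole region.

Condition (C) cannot be omitted from case (b), as is shown by an example of the type used in \cite{Qu25}. Send a binary symmetric source over a binary symmetric channel with crossover probability $p\in(0,1/2)$. Let $V,W,Z$ be constant, $\lambda=1$, $R=R^*=0$, and $D=p$ under the Hamming measure. Uncoded transmission gives $\hD=1$. But (\ref{c1}) forces $\hU$ to be a function of $B$, and so $\Delta_3\le 1-h(p)$. We do not know whether some other formula covers case (b) without (C). Also, Theorem 2 makes no claim about expressions with unbounded auxiliary alphabets, or about numerical computability.

\section{Systems With Hidden Noise}

We describe one family of systems for each part of Theorem 2. Both depend on a real $k>1$ and a small $p>0$. We put $q=kp$, $R=0$, $\Delta=0$ and $\phi\equiv Q=1$.

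\vspace{0.3cm}
\noindent
{\bf Family I.} The source is a fair bit, and $V,W,Z$ are constant. The channel delivers its input bit with probability $p$ and erases it otherwise. The reconstruction is a bit or a blank $*$. The distortion is $0$ for a blank, $1$ for the correct bit and $2$ for the wrong bit. We put $\lambda=k$ and $\nu=1$.

\vspace{0.3cm}
\noindent
{\bf Family II.} The source symbol consists of a {\it type} $\sigma\in\{1,2\}$, with $\Pr\{\sigma=1\}=1/(k+1)$, and two independent fair bits $\alpha(1),\alpha(2)$. Let $\alpha(3)=\alpha(1)\oplus\alpha(2)$. A {\it report} on $\alpha(t)$ is a pair $(t,b)$, and it is {\it true} if $b=\alpha(t)$. The wiretapper has $W=\sigma$. The decoder's side information $V$ consists of $\sigma$, an independent fair coin, and either a blank or one true report. The reports that it receives, and those that are {\it wanted} from it, are as follows:
\begin{center}
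\begin{tabular}{c|l|l}
type & report received & reports wanted\\ \hline
1 & on $\alpha(1)$ or on $\alpha(2)$, with probability $kq$ each & on $\alpha(3)$\\
2 & on $\alpha(3)$, with probability $p$ & on $\alpha(1)$ or on $\alpha(2)$
\end{tabular}
\end{center}
The reconstruction is a blank or a report. The distortion is $0$ for a blank, $1$ for a true wanted report and $2$ otherwise. The channel is a clean binary channel. We put $\lambda=2k/(k+1)$ and $\nu=(2k+1)/(k+1)$.

\vspace{0.3cm}
In both families we take $D=\nu q$. The distortion constraint limits the number of non--blank outputs, and the decoder wishes to make these outputs unpredictable. Let $\hD_{\max}(k,p)$ be the largest achievable $\hD$, and let
$$\Theta(k)=\liminf_{p\to0}\frac{1}{p}\left[\nu q\log\frac{2e}{q}-\hD_{\max}(k,p)\right].$$

\begin{proposition}
In both families, $\Theta(k)\le 0$ if $k$ is a power of $2$, and $\Theta(k)>0$ if $k$ is not an integer.
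\end{proposition}

Theorem 2 follows at once. Wilkie's theorem \cite{Wilkie96} states that a subset of the real line defined by a formula of the kind described in Section 2 is a finite union of points and intervals. A finite--letter characterization would provide such a formula for $\{k>1:\Theta(k)\le0\}$. But this is an infinite set of integers.

We prove the first half of Proposition 1 here, and the second half in Section 6. Let $k$ be a power of 2. In Family I, repeat each source bit $k$ times, and output it if at least one copy arrives. This happens with probability $q'=1-(1-p)^k=q-O(p^2)$, and $q'\le q$. The equivocation is $h(q')+q'=q\log(2e/q)-o(p)$.

In Family II, group the positions, in order of appearance, into clusters that consist of one position of type 1 and $k$ positions of type 2. The expected number of leftover positions is $o(N)$, and there the output is blank. For each member of type 2, send the modulo 2 sum of its two bits with those of the member of type 1. This takes at most $\lambda N$ bits.

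The decoder outputs only blanks in a cluster, unless it received exactly one report there. A report on $\alpha(3)$ reveals $\alpha(3)$ of the member of type 1, and the decoder outputs it. A report on $\alpha(t)$, $t\in\{1,2\}$, reveals $\alpha(t)$ of all members of type 2. The decoder then outputs it at one of these members, chosen uniformly with the coins of the cluster.

Given $(W^N,Z^n)$, the clusters are independent, and the bits of the members of type 1 are still uniform. Each of the $2(2k+1)$ possible non--blank outputs of a cluster has probability $(q/2)(1-O(p))$, and at most $q/2$. Hence the distortion is at most $\nu q$, and the equivocation is again $\nu q\log(2e/q)-o(p)$.

\section{Proof of the Converse Part of Theorem 1}

Consider an achievable sextuple, and a sequence of codecs with $\epsilon\to0$. By the cardinality bound and compactness, it suffices to satisfy the required inequalities to within an arbitrarily small error. Let $M=(Y^n,K)$, let $T$ be uniform on $\{1,\ldots,N\}$ and independent of everything else, and let $X$ have the time--averaged law of the channel inputs. Define
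$$r=\frac{1}{N}I(U^N;M|V^N),\qquad
\delta=\frac{1}{N}\left[\sum_{i=1}^NH(U_i|M,V^N)-H(U^N|M,V^N)\right]\ge0.$$
Since $K$ is independent of $(U^N,V^N)$,
\begin{equation}
\label{rate}
Nr=I(U^N;Y^n|K,V^N)\le I(X^n;Y^n)\le nI(X;Y).
\end{equation}
Next,
\begin{eqnarray}
\label{leak}
I(U^N;Z^n|W^N)&\stackrel{\mbox{(a)}}{\ge}&I(U^N;Z^n|V^N)\nonumber\\
&\ge&Nr-I(U^N;Y^n,K|Z^n,V^N)\nonumber\\
&\stackrel{\mbox{(b)}}{\ge}&Nr-H(K)-H(Y^n|Z^n)+H(Y^n|X^n,Z^n)\nonumber\\
&\stackrel{\mbox{(c)}}{\ge}&Nr-H(K)-nI(X;Y|Z),
\end{eqnarray}
where (a) uses $Z^n\ominus U^N\ominus V^N\ominus W^N$, (b) uses $(U^N,V^N,K)\ominus(X^n,Z^n)\ominus Y^n$, and (c) uses the memorylessness of the channel and the concavity of $H(Y|Z)$ in $P_X$. As for the reconstruction, $H(\hU^N|W^N,Z^n)\le NH(\hU_T|W_T)$, and
\begin{equation}
\label{rec}
H(\hU^N|W^N,Z^n)\le H(K)+nH(Y|Z)+H(\hU^N|M,W^N).
\end{equation}
The last term is at most $NH(V|W)$, because $\hU^N$ is a function of $(M,V^N)$.

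Identify $(U,V,W,\hU)$ with $(U_T,V_T,W_T,\hU_T)$. The choice $B=(T,M,V^{\setminus T})$ is admissible and gives $I(U;B|V)=r-\delta$. This proves the last assertion of Theorem 1. It also proves case (c), where $\Delta_3\ge\Delta_1$, and it shows that
\begin{equation}
\label{wz}
r-\delta\ge R_{U|V}(D+\epsilon).
\end{equation}

Under (C), we have $H(Y|Z)=I(X;Y|Z)$. In view of (\ref{rec}), the bound $\hD\le\Delta_3$ will then follow if we can choose $B$ so that
\begin{equation}
\label{goal}
I(U;B|V)\le r,\qquad H(\hU^N|M,W^N)\le N[H(\hU|B,W)+I(B;V|W)].
\end{equation}

For case (a), take $B=(T,M,J^N,W^{\setminus T})$. Clearly $B\ominus U\ominus(V,W)$. By (S), the law of $V^{\setminus i}$ given $(M,U^N,W^N,V_i)$ depends only on $(J^{\setminus i},W^{\setminus i})$. Hence $\hU\ominus(B,V)\ominus(U,W)$, and the pair is admissible. Since $H(U_i|M,J^N,W^{\setminus i},V_i)\ge H(U_i|M,V^N)$, the first part of (\ref{goal}) holds. For the second part,
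$$H(\hU^N|M,W^N)\le H(J^N|W^N)+H(\hU^N|M,J^N,W^N)\le N[H(J|W)+H(\hU|B,W)].$$
Finally, $H(J|W)\le I(B;V|W)$, because $J$ is a function of $B$ and also of $V$.

For case (b), pass to a subsequence on which $r$ and $P_X$ converge. By (\ref{rate}), (\ref{wz}) and the right continuity of $R_{U|V}$, the limiting $P_X$ is feasible in (\ref{gamma}). Since $\Delta=H(U|W)-(R^*-R)$, eq.\ (\ref{leak}) gives
$$R_{U|V}(D)-\lambda\Gamma-R\ge\lim r-R-\lambda\Gamma.$$
Thus $\lim r\le R_{U|V}(D)$, and (\ref{wz}) implies $\delta\to0$. The following lemma then completes the proof.

\begin{lemma}
Consider a sequence of triples $(N,M,\hU^N)$, where $M\ominus U^N\ominus V^N\ominus W^N$, $\hU^N$ is a function of $(M,V^N)$, and $\delta\to0$. Let $\eta>0$. For infinitely many members of the sequence, there is an admissible pair $(B,\hU)$ for which $I(U;B|V)\le r+\eta$, $\bE d(U,\hU)\le\bE d(U_T,\hU_T)+\eta$, $H(\hU|W)\ge H(\hU_T|W_T)-\eta$, and
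$$H(\hU^N|M,W^N)\le N[H(\hU|B,W)+I(B;V|W)+\eta].$$
\end{lemma}

\noindent
{\it Proof.} The idea is that when $\delta$ is small, the decoder's posterior of each source symbol is essentially known to the encoder, and can therefore serve as a codeword.

{\it Step 1: Shortening.} We use an averaging argument of the pinning type \cite{Montanari08}. Choose $\gamma>0$ so that $\gamma\to0$ and $\delta/\gamma\to0$. Let $c_m$ be the average of $I(U_i;U_{\calA\setminus\{i\}}|M,V^N)$ over all sets $\calA$ of size $m$ and all $i\in\calA$. Then $c_m$ is non--decreasing in $m$, and the chain rule, applied in a random order, gives $\sum_mc_m=N\delta$. Hence $c_m\le\delta/\gamma$ for $m=\lceil(1-\gamma)N\rceil$.

Pick a set $\calA$ of this size for which the average over $i\in\calA$ is at most $\delta/\gamma$. Keep only the positions in $\calA$, and absorb $V_{\calA^c}$ into $M$. The Markov chain is preserved, and $\hU_{\calA}$ is a function of the new $M$ and $V_{\calA}$. This operation increases $r$, decreases $H(\hU^N|M,W^N)/N$, and changes the law of $(U_T,W_T,\hU_T)$, each by at most $O(\gamma)$. We may therefore assume that
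\begin{equation}
\label{dtc}
\delta\le\frac{1}{N}\sum_{i=1}^NI(U_i;U^{\setminus i}|M,V^N)\to0.
\end{equation}

{\it Step 2: A variable known to both ends.} For a distribution $\pi$ on $\calU$, let $\pi^v(u)\propto\pi(u)P_{V|U}(v|u)$. Let $\Pi_i$ and $\Pi'_i$ be the conditional laws of $U_i$ given $(M,U^{\setminus i})$ and given $(M,V^{\setminus i})$, respectively. The average in (\ref{dtc}) equals $\bE\,\KL(\Pi_T^{V_T}\|(\Pi'_T)^{V_T})$.

Pass to a subsequence on which $(\Pi_T,\Pi'_T,U_T,V_T)$ converges in distribution to a limit $(\Pi,\Pi',U,V)$. In the limit, $(U,V)$ has law $\Pi(u)P_{V|U}(v|u)$ given $(\Pi,\Pi')$, and $U$ has law $\Pi'$ given $\Pi'$. So both posteriors are continuous at almost every point of the limit law. By Pinsker's inequality, $\Pi^V=(\Pi')^V$ almost surely. Also, $\frac1N\sum_iH(U_i|M,V^N)\to\bE H(\Pi^V)$.

Call $u$ and $u'$ adjacent if $P_{V|U}(v|u)P_{V|U}(v|u')>0$ for some $v$. As in \cite{GK73}, consider the connected components of the support of $\pi$, and let $\beta(\pi,u)$ be $\pi$ conditioned on the component of $u$. Almost surely, $\Pi^v=(\Pi')^v$ for every $v$ that has positive probability under $\Pi$. For such $v$, the laws $\Pi$ and $\Pi'$ are proportional on $\{u:P_{V|U}(v|u)>0\}$. By connectedness,
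$$\beta:=\beta(\Pi,U)=\beta(\Pi',U)\quad\mbox{a.s.}$$
The component of $U$ is determined by $(\Pi',V)$, so $\beta$ is a function of $(\Pi,U)$ and also of $(\Pi',V)$. Moreover, $\beta^V=\Pi^V$, whence $H(U|\beta,V)\le\bE H(\Pi^V)$.

Fix $\zeta\in(0,1)$. Quantize $\beta$ to finitely many values, so finely that this conditional entropy grows by less than $\zeta/2$. The quantized variable equals $b(\Pi,U)=b'(\Pi',V)$ for finite--valued Borel functions $b$ and $b'$. By changing these functions on sets of arbitrarily small probability, we can make them continuous almost everywhere under the limit law. The joint law of $b(\Pi_T,U_T)$, $b'(\Pi'_T,V_T)$, $U_T$ and $V_T$ then converges.

Put $B_i=b(\Pi_i,U_i)$, which is a function of $(M,U^N)$. Since $b'(\Pi'_i,V_i)$ is a function of $(M,V^N)$, Fano's inequality and continuity give, far enough along the subsequence,
$$H(B^N|M,V^N)\le\zeta N,\qquad H(U_T|B_T,V_T)\le\frac1N\sum_{i=1}^NH(U_i|M,V^N)+\zeta.$$
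From now on, we drop the index $T$. Once $\delta\le\zeta$, these two bounds give
\begin{equation}
\label{def1}
NH(U|B,V)-H(U^N|M,B^N,V^N)\le3\zeta N.
\end{equation}

{\it Step 3: Refinement.} Among all finite RV's $A$ generated from $(B,U)$, choose one that comes within $\zeta$ of the supremum of
\begin{equation}
\label{pot}
I(A;V|B)-\zeta^{-1/2}I(A;U|B,V).
\end{equation}
The supremum is non--negative, so $I(A;U|B,V)\le\sqrt{\zeta}(\log|\calV|+1)$. Generate $A_i$ from $(B_i,U_i)$ by this channel, memorylessly. Put $B'_i=(B_i,A_i)$ and $M'=(M,B'_1,\ldots,B'_N)$. By memorylessness, $I(U^N;A^N|M,B^N,V^N)\le NI(U;A|B,V)$. Together with (\ref{def1}), this gives
\begin{equation}
\label{def2}
NH(U|B',V)-H(U^N|M',V^N)\le3\zeta N.
\end{equation}
It also gives
$$I(U;B'|V)\le\frac1NI(U^N;M'|V^N)\le r+\zeta+I(U;A|B,V)=r+O(\sqrt{\zeta}).$$

Now let $F=(T,M',V^{T-1},W^{\setminus T})$. This variable determines $B'$, and $F\ominus U\ominus V\ominus W$. We have $NH(U|F,V)\ge H(U^N|M',V^N)$, and so $I(F;U|B',V)\le3\zeta$ by (\ref{def2}). Since $F$ competes with $A$ in (\ref{pot}),
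$$I(F;V|B')\le\zeta^{-1/2}I(F;U|B',V)+\zeta\le4\sqrt{\zeta}.$$
Consequently,
\begin{eqnarray*}
H(\hU^N|M,W^N)&\stackrel{\mbox{(a)}}{\le}&I(V^N;M'|W^N)+H(\hU^N|M',W^N)\\
&\stackrel{\mbox{(b)}}{\le}&NI(V;F|W)+NH(\hU|B',W)\\
&\stackrel{\mbox{(c)}}{\le}&N[I(V;B'|W)+H(\hU|B',W)+4\sqrt{\zeta}],
\end{eqnarray*}
where (a) holds because $\hU^N$ is a function of $(M,V^N)$, (b) is by the chain rule, and (c) uses $I(V;F|B',W)\le I(V;F|B')$.

It remains to make the pair admissible. Since $(B',V,\hU)$ is a function of $(T,M',V^N)$, eq.\ (\ref{def2}) gives $I(U;\hU|B',V)\le3\zeta$. Redraw $\hU$ from its conditional law given $(B',V)$. This leaves the law of $(B',V,W,\hU)$ unchanged, and by Pinsker's inequality it changes the distortion by $O(\sqrt{\zeta})$. The pair $(B',\hU)$ is now admissible, and the lemma follows by taking $\zeta$ small. \hfill$\Box$

\section{Proof of the Direct Part of Theorem 1}

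We use a likelihood encoder \cite{SCP16}, and a decoder that maps all of its observations to a reconstruction through a random table.

Fix an admissible triple that satisfies (\ref{c1}). If $I(U;B|V)=0$, then $B\ominus V\ominus(U,W)$. In this case we may replace $B$ by a constant without changing the law of $(U,V,W,\hU)$, and then $\Delta_3\ge\Delta_1$. Otherwise, we increase $\lambda$ slightly, so that $I(U;B|V)<\lambda I(X;Y)$. Let $n=\lfloor\lambda N\rfloor$ and
$$r_1=[\lambda I(X;Y)-\gamma]_+,\qquad r_2=[I(B;V)-\gamma]_+,$$
where $\gamma>0$ is so small that $r_1+r_2>I(B;U)$, unless $B$ is constant. The symbols $\approx$, $\lesssim$ and $\gtrsim$ will suppress terms that vanish as $N\to\infty$ and then $\gamma$ and the typicality parameter tend to zero.

Let $\theta=(\theta_0,\theta_1,\theta_2)$ consist of indices of rates $R$, $r_1$ and $r_2$. The random codebook $\calC$ has three parts:
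\begin{itemize}
\item[1.] Independent words $b(\theta)$, drawn from $P_B^N$.
\item[2.] Independent words $x(\theta_0,\theta_1)$, drawn from $P_X^n$.
\item[3.] For each $(\theta,v^N,y^n)$, a word $g(\theta,v^N,y^n)$, drawn independently by passing $(b(\theta),v^N)$ through the memoryless channel $P_{\hU|BV}$.
\end{itemize}
In the {\it ideal experiment}, $\theta$ is uniform, and $U^N$ is obtained from $b(\theta)$ through $P_{U|B}$. Further, $X^n=x(\theta_0,\theta_1)$, the vectors $V^N,W^N,Y^n,Z^n$ are generated by their channels, and $\hU^N=g(\theta,V^N,Y^n)$.

In the actual system, the key is $\theta_0$. The encoder draws $(\theta_1,\theta_2)$ from their ideal conditional law given $(\theta_0,U^N)$. The decoder recovers $\theta_1$ from $Y^n$, then $\theta_2$ from $V^N$, and applies $g$.

Since $r_1+r_2>I(B;U)$, the soft covering lemma \cite{Cuff13} shows that the ideal law of $U^N$ given $\theta_0$ approaches $P_U^N$ in expected total variation. (This is trivial for constant $B$.) By the packing lemma \cite{EK11} and the choice of $r_1$ and $r_2$, the probability of a decoding error vanishes. The two experiments are thus asymptotically equal in expected total variation. So their normalized entropies, distortions and costs agree in the limit, and we analyze the ideal one.

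On averaging over $\calC$, the vectors $(b(\theta),U^N,V^N,W^N,\hU^N)$ and $(X^n,Y^n,Z^n)$ are independent i.i.d.\ sequences with the chosen laws. This takes care of the distortion and the cost, and it gives
\begin{equation}
\label{wzent}
H(W^N,Z^n|\calC)\le NH(W)+nH(Z).
\end{equation}
We use the following consequence of Fano's and Jensen's inequalities. Suppose that an RV with $2^{O(N)}$ values lies, with probability tending to one, in a list determined by an observation. If the list has on average $L$ false members, then the conditional entropy of the RV is at most $\log(1+L)+o(N)$.

{\it Equivocation of the source.} List all $\theta'$ whose words are jointly typical with $U^N$ and with $Z^n$, respectively. The expected number of false members with $(\theta'_0,\theta'_1)\ne(\theta_0,\theta_1)$ has exponent at most
$$R+r_1+r_2-I(B;U)-\lambda I(X;Z)\approx R+\lambda I(X;Y|Z)-I(U;B|V)=:e_0.$$
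For the other false members, the exponent is at most $r_2-I(B;U)\le0$. Therefore $\frac1NH(\theta|U^N,Z^n,\calC)\lesssim[e_0]_+$. Also,
$$\frac1NH(\theta,U^N,W^N,Z^n|\calC)\approx R+r_1+r_2+H(U,W|B)+\lambda H(Z|X).$$
Subtracting the previous bound and (\ref{wzent}), we obtain
$$\frac1NH(U^N|W^N,Z^n,\calC)\gtrsim H(U|W)+e_0-[e_0]_+,$$
which is the right--hand side of (\ref{c2}).

{\it Equivocation of the reconstruction.} Let $\omega=(\theta,V^N,Y^n)$. By (\ref{wzent}),
\begin{equation}
\label{total}
\frac1NH(\omega|W^N,Z^n,\calC)\gtrsim R+r_1+r_2+H(V,W|B)-H(W)+\lambda[H(Y,Z|X)-H(Z)]\approx\Delta_2.
\end{equation}
List all $\omega'=(\theta',v',y')$ for which $g(\omega')=\hU^N$, and for which both $(b(\theta'),v',\hU^N,W^N)$ and $(x(\theta'_0,\theta'_1),y',Z^n)$ are typical. Given $\theta'$ and its words, the number of eligible pairs $(v',y')$ has exponent at most $H(V|B,\hU,W)+\lambda H(Y|X,Z)$. If $\omega'\ne\omega$, the entry $g(\omega')$ is drawn independently of the true one, and the probability that it equals $\hU^N$ has exponent $-H(\hU|B,V)$. The expected numbers of false members therefore have at most the following exponents:
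\begin{itemize}
\item[1.] For $\theta'=\theta$: $e_1=H(V|B,\hU,W)+\lambda H(Y|X,Z)-H(\hU|B,V)=\Delta_2-\Delta_3$.
\item[2.] For $\theta'$ that differs from $\theta$ only in $\theta_2$: $e_2=e_1+r_2-I(B;\hU,W)$.
\item[3.] For all other $\theta'$: $e_3=e_2+R+r_1-\lambda I(X;Z)\approx\Delta_2-\Delta_1$.
\end{itemize}
Since $I(X;Z)\le I(X;Y)$, we have $e_2\lesssim e_3$. Thus
$$\frac1NH(\omega|\hU^N,W^N,Z^n,\calC)\lesssim\max\{0,\Delta_2-\Delta_3,\Delta_2-\Delta_1\}.$$
As $\hU^N$ is a function of $(\omega,\calC)$, subtracting this from (\ref{total}) gives
$$\frac1NH(\hU^N|W^N,Z^n,\calC)\gtrsim\min\{\Delta_1,\Delta_2,\Delta_3\}.$$

We have bounded the averages over $\calC$ of four quantities: the two equivocations, the distortion and the cost. Each of them is additive over independent blocks. By Carath\'eodory's theorem, time--sharing among at most five fixed codebooks approaches all four averages at once. This completes the proof of Theorem 1.

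\section{Completion of the Proof of Theorem 2}

It remains to prove the second half of Proposition 1. We show that a nearly optimal decoder must act like an ``or'' of $k$ received symbols, which is impossible unless $k$ is an integer. We need a lemma in the spirit of the Friedgut--Kalai--Naor theorem \cite{FKN02} and its biased version \cite{Filmus16}.

Let $s_1,\ldots,s_m$ be i.i.d.\ Bernoulli$(p)$. For a function $f:\{0,1\}^m\to[0,1]$, let
$$a_j=\bE[f|s_j=1]-\bE[f|s_j=0],\qquad w_1=p(1-p)\sum_ja_j^2.$$
Thus $w_1$ is the weight of $f$ at degree one in its orthogonal expansion. Let $\kappa=\lfloor k\rfloor+(k-\lfloor k\rfloor)^2$. Note that $\kappa<k$ unless $k$ is an integer.

\begin{lemma}
If $p\to0$ and $\bE f=(k+o(1))p$, then $w_1\le(\kappa+o(1))p$, uniformly in $m$ and $f$.
\end{lemma}

\noindent
{\it Proof.} Let $\mu=\bE f$, so that $w_1\le\mu$. Fix $\eta>0$, and let $\calA=\{j:|a_j|>\eta\}$. The size of $\calA$ is $O(\eta^{-2})$.

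Put $\ell=\sum_{j\notin\calA}a_j(s_j-p)$ and $v=\bE\ell^2=\bE[f\ell]\le\mu$. Then $\bE\ell^4\le3v^2+\eta^2v$, and H\"older's inequality gives
$$v\le\mu^{3/4}(3\mu^2+\eta^2\mu)^{1/4}=(k\sqrt{\eta}+o(1))p.$$
For $j\in\calA$, let $b_j=\bE[f|s_j=1]\in[0,1]$, so that $a_j=b_j+O(p)$. We have
$$p\sum_{j\in\calA}b_j=\bE\Big[f\sum_{j\in\calA}s_j\Big]\le\mu+\bE\Big[\sum_{j\in\calA}s_j-1\Big]_+\le\mu+|\calA|^2p^2.$$
Numbers in $[0,1]$ whose sum is at most $k+o(1)$ have a sum of squares of at most $\kappa+o(1)$. Hence $w_1\le(\kappa+k\sqrt{\eta}+o(1))p$, and $\eta$ is arbitrary. \hfill$\Box$

\vspace{0.3cm}
Fix $k>1$, and suppose that $\Theta(k)\le0$. Then, along a sequence $p\to0$, there are codecs with $\epsilon=p^2$ and
\begin{equation}
\label{near}
H(\hU^N|W^N,Z^n)\ge N\left[\nu q\log\frac{2e}{q}-o(p)\right].
\end{equation}
All asymptotic notation below refers to this sequence.

We treat the two families together. In Family I, let $\calI$ be the set of source positions and $\calJ$ the set of channel uses, and write $\alpha_i(3)=U_i$. In Family II, let $\calI$ and $\calJ$ be the sets of positions of types 1 and 2. With $N_1=\bE|\calI|$, we have $\bE|\calJ|\le(k+o(1))N_1$ in both cases.

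Let $\Xi=(U^N,K,X^n)$, and let $S$ be the set of those $j\in\calJ$ at which the decoder receives a bit. Given $\Xi$, each $j$ belongs to $S$ independently with probability $p$. The output $\hU^N$ is a function of $\Xi$, of $S$, and of further independent noise. In Family II, this noise consists of the coins and the pattern of reports in $\calI$. A {\it run} means a draw of $S$ and of this noise, with $\Xi$ held fixed.

\vspace{0.3cm}
{\it Step 1: The output is nearly memoryless.} Let $P^*(\hat{u}|u)=q^{d(u,\hat{u})}/c(u)$, where $c(u)$ is the normalizing constant. Then $\bE\log c(U)=\nu q\log e+O(q^2)$. By the distortion constraint,
$$\Lambda:=\bE\,\KL\Big(P_{\hU^N|\Xi}\Big\|\prod_iP^*(\cdot|U_i)\Big)\le N\left[\nu q\log\frac{e}{q}+o(p)\right]-H(\hU^N|\Xi).$$
Now, $I(\hU^N;\Xi|W^N,Z^n)$ is at most $H(K)+I(X^n;Y^n)$ in Family I, and at most $H(K)+NI(U;V|W)$ in Family II. Both bounds are at most $N[\nu q+o(p)]$. So (\ref{near}) gives $H(\hU^N|\Xi)\ge N[\nu q\log(e/q)-o(p)]$, and hence
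\begin{equation}
\label{div}
\Lambda=o(p)N.
\end{equation}

For $i\in\calI$, let $q_i$ and $\epsilon_i$ be the probabilities, given $\Xi$, that $d(U_i,\hU_i)=1$ and that $d(U_i,\hU_i)=2$. Under $P^*$, these probabilities are $q+O(q^2)$ and $O(q^2)$. The divergence from a product measure is at least the sum of the marginal divergences, and the divergence between Bernoulli$(a)$ and Bernoulli$(b)$ is at least $(\sqrt{a}-\sqrt{b})^2$. Hence
\begin{equation}
\label{marg}
\bE\sum_{i\in\calI}(\sqrt{q_i}-\sqrt{q})^2=o(p)N,\qquad\bE\sum_{i\in\calI}\epsilon_i=o(p)N.
\end{equation}
In particular, $q_i=(k+o(1))p$ uniformly over all $i\in\calI$, except for a set of expected size $o(N)$. We call the non--exceptional positions {\it regular}.

\vspace{0.3cm}
{\it Step 2: In Family II, the message says almost nothing about $U_{\calI}$.} We claim that
\begin{equation}
\label{indep}
I(U_{\calI};K,X^n|W^N)=o(N).
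\end{equation}
Let $\Omega=(W^N,U_{\calI},K,X^n)$. Reveal each bit $\alpha_j(t)$, $j\in\calJ$, at an independent exponential time of mean one. Let $\mathsf{F}_s$ be the record of the bits with $t\in\{1,2\}$ revealed by time $s$, and let $\mathsf{E}_s$ be the same for $t=3$. Put
$$\psi(s,s')=I(U_{\calJ};\mathsf{F}_s,\mathsf{E}_{s'}|\Omega).$$
We differentiate as in the area theorem for erasure channels \cite{AKtB04}. Conditionally on $(\mathsf{F}_s,\mathsf{E}_{s'},\Omega)$, the derivative $\partial\psi/\partial s'$ is the expected sum over $j\in\calJ$ of the entropies of $\alpha_j(3)$. Likewise, $\partial\psi/\partial s$ is the expected sum of the entropies of $\alpha_j(1)$ and of $\alpha_j(2)$. Since $\alpha_j(3)=\alpha_j(1)\oplus\alpha_j(2)$, the first derivative is at most the second. Therefore,
\begin{equation}
\label{ln}
\psi(0,s)\le\psi(s,0).
\end{equation}

Fix $s>0$, and perform $L=\lfloor s/p\rfloor$ independent runs. For each $j\in\calJ$ and $t\in\{1,2\}$, record the first report on $\alpha_j(t)$ that the decoder outputs, if there is one. Call this record $O$. Given $\Omega$, the runs depend on $U_{\calJ}$ only through the received bits $\alpha_j(3)$. Each of these is received in some run with probability $1-e^{-s}+o(1)$. Hence $I(U_{\calJ};O|\Omega)\le\psi(0,s)+o(N)$.

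If the outputs were drawn from $P^*$, the components of $O$ would be independent given $\Xi$. Each would be within $o(1)$, in total variation, of the corresponding component of $\mathsf{F}_{ks}$. By (\ref{div}), the true conditional law of $O$ is at expected divergence at most $L\Lambda=o(N)$ from this product law.

Marton's inequality \cite{Marton86} states that any measure $\mu$ can be coupled to a product measure $\mu'$ on at most $N$ coordinates, with expected Hamming distance at most $\sqrt{N\KL(\mu\|\mu')}$. So $O$ and $\mathsf{F}_{ks}$ can be coupled, given $\Xi$, with expected Hamming distance $o(N)$. By Fano's inequality, $H(\mathsf{F}_{ks}|O,\Omega)=o(N)$. Together with (\ref{ln}), this yields
$$\psi(ks,0)\le\psi(0,s)+o(N)\le\psi(s,0)+o(N).$$
Iterating $m$ times, and using $\psi(s,0)\le2sN$, we get
$$H(U_{\calJ}|\Omega)\le\psi(k^ms,0)+2Ne^{-k^ms}\le2N(s+e^{-k^ms})+o(N).$$
Since $k>1$, we may take $s$ small and then $m$ large, to conclude that $H(U_{\calJ}|\Omega)=o(N)$. Thus
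$$I(U_{\calJ};K,X^n|W^N,U_{\calI})=2\bE|\calJ|-o(N)=\lambda N-o(N).$$
But $H(K,X^n)\le\lambda N+o(N)$, and (\ref{indep}) follows from the chain rule.

\vspace{0.3cm}
{\it Step 3: Correlated runs.} A {\it double run} consists of two runs whose sets $S$ and $S'$ are correlated, and whose other noise is independent. For each $j$, membership in $S'$ copies membership in $S$ with probability $1/2$, and is drawn afresh otherwise. Thus $\Pr\{j\in S\cup S'\}\le3p/2$. Fix $c>0$, and perform $L=\lfloor c/p\rfloor$ independent double runs. Let $\calO$ be everything that the decoder observes in them, and let $\alpha=(\alpha_i(3))_{i\in\calI}$. We bound $H(\alpha|\calO)$ from both sides.

For the lower bound, reveal $\calO$ in stages. In Family II, given the types and the reports received in $\calI$, the bit $\alpha_i(3)$ remains uniform unless both $\alpha_i(1)$ and $\alpha_i(2)$ were reported. This has probability at most $(2Lkq)^2\le4k^4c^2$. Revealing $(K,X^n)$ then removes $o(N)$ bits of entropy, by (\ref{indep}). In Family I these stages remove nothing, since only $K$ is revealed. In both families, the bits received in $\calJ$ remove at most their expected number, which is at most $L\cdot\frac32p\cdot\bE|\calJ|$. Therefore,
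\begin{equation}
\label{low}
H(\alpha|\calO)\ge N_1\left[1-\tfrac32kc-4k^4c^2-o(1)\right].
\end{equation}

For the upper bound, let $\beta_i$ be the probability, given $\Xi$, that at least one run of a double run has $d(U_i,\hU_i)=1$, that is, outputs $\alpha_i(3)$ correctly. Let $f(S)$ be the probability of this event in a single run, given $(\Xi,S)$. Let $w_l$ be the weight of $f$ at degree $l$. Then $w_0=q_i^2$ and $\sum_lw_l=\bE f^2\le q_i$, and so
$$\beta_i=2q_i-\bE[f(S)f(S')]=2q_i-\sum_l2^{-l}w_l\ge2q_i-q_i^2-\frac{w_1}{2}-\frac{q_i-w_1}{4}.$$
For regular $i$, Lemma 2 gives
$$\beta_i\ge p\left[\frac{3k}{2}+\frac{k-\kappa}{4}-o(1)\right].$$
Estimate $\alpha_i(3)$ by the first value that the decoder outputs for it. The estimate is missing with probability at most $(1-\beta_i)^L$, and wrong with probability at most $2L\epsilon_i$. By (\ref{marg}), the expected number of wrong estimates is $o(N)$. Fano's inequality now gives
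\begin{equation}
\label{up}
H(\alpha|\calO)\le N_1\left[e^{-c[3k/2+(k-\kappa)/4]}+o(1)\right].
\end{equation}

Comparing (\ref{low}) and (\ref{up}), and letting $p\to0$, we find that for every $c>0$,
$$1-\tfrac32kc-4k^4c^2\le e^{-c[3k/2+(k-\kappa)/4]}.$$
The first--order terms in $c$ give $\kappa\ge k$, so $k$ is an integer. This completes the proof of Proposition 1, and hence of Theorem 2.

\end{document}
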